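\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\enp}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Infinitely Many Cyclic $n$-Roots \\ for Almost All Square-Free $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The set of cyclic $n$-roots is finite when $n$ is prime and infinite when $n$ has a square factor. It has been conjectured to be finite for every square-free $n$. We show that this fails for almost all square-free $n$. More precisely, for every $d$ the cyclic $n$-roots form an algebraic set of dimension at least $d$ for all $n$ outside a set of density zero. The proof views a cyclic group of square-free order as a product of groups of prime order, and constructs functions on it whose supports and Fourier supports are both prescribed.
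\end{abstract}

\section{Introduction}

Let $\cR_n$ be the set of $(z_a)_{a\in\Z_n}\in\C^n$ that satisfy
\begin{equation}\label{cyc}
\sum_{a\in\Z_n} z_az_{a+1}\cdots z_{a+k-1}=0\quad(1\le k\le n-1),
\qquad \prod_{a\in\Z_n}z_a=1 .
\end{equation}
Its elements are the {\it cyclic $n$-roots} of Bj\"orck \cite{Bj}. In this paper we construct certain simultaneous decompositions of a cyclic group of square-free order and of its dual. They yield positive dimensional families in $\cR_n$.

We first fix notation. For a finite abelian group $G$ let $\C[G]$ be the space of complex functions on $G$, with $\ip{f}{g}=\sum_a f(a)\overline{g(a)}$. For $\xi\in\widehat G$ let $\chi_\xi=|G|^{-1/2}\xi$, and define the unitary Fourier transform by $\widehat f(\xi)=\ip{f}{\chi_\xi}$. The indicator of a point $a$ is $\delta_a$. The {\it density} of a subset $S$ of $G$ or of $\widehat G$ is $|S|/|G|$.

Let $S\subset G$ and $T\subset\widehat G$ be nonempty. A {\it flat pair of shape} $(S,T)$ consists of two functions $u,v$ supported on $S$, with Fourier transforms supported on $T$, such that
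$$u\,\overline{v}=|G|^{-1}\ \text{ on } S,\qquad
\widehat u\,\overline{\widehat v}=|G|^{-1}\ \text{ on } T .$$
A {\it $k$-splitting} of $G$ is a family of $k$ flat pairs, of shapes $(S_\eps,T_\eps)$, such that the $S_\eps$ partition $G$ and the $T_\eps$ partition $\widehat G$.

Call a set $\cP$ of odd primes {\it rich} if it has the following two properties.
\begin{itemize}
\item[(R1)] For every $k\ge1$, infinitely many members of $\cP$ are congruent to $-1$ modulo $k$.
\item[(R2)] For every integer $b\ge2$ and every finite list of pairs of rationals $0<a<a'$, there are infinitely many positive integers $h$ such that $\cP$ meets all the intervals $[b^{ha},b^{ha'}]$.
\end{itemize}
For example, the set of all odd primes is rich. Our main construction is the following.

\begin{proposition}\label{split}
Let $\cP$ be rich and let $p\in\cP$. There is a product $n$ of distinct primes from $\cP$ such that $\Z_n$ has a $p$-splitting.
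\end{proposition}

We apply Proposition \ref{split} to the question of when $\cR_n$ is finite. Two general results are known, due to Backelin \cite{Ba} and Haagerup \cite{Ha}.

\begin{theorem}[Backelin]\label{back}
If $k^2$ divides $n$ then $\dim\cR_n\ge k-1$.
\end{theorem}

\begin{theorem}[Haagerup]\label{haag}
If $n$ is prime then $\cR_n$ is finite.
\end{theorem}

\noindent
A conjecture usually attributed to Bj\"orck and Saffari \cite{BS} asserts that $\cR_n$ is finite whenever $n$ is square-free. Apart from Theorem \ref{haag}, the evidence for it consists of computations for a few small $n$ (see e.g.\ \cite{BF}). Recent work on the problem can be found in Zhou \cite{Zh}. We show that the conjecture is false, and that failure is typical.

\begin{theorem}\label{main}
For every $d$, the set of $n$ with $\dim\cR_n\ge d$ has natural density $1$. In particular, $\cR_n$ is infinite for almost all square-free $n$.
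\end{theorem}

The square-free integers with no prime factor below a given bound have positive density. Hence the conjecture cannot be repaired by excluding finitely many primes.

Our setting is close to that of Meshulam \cite{Me}. He regards $\Z_n$, for square-free $n$, as the set of facets of the join of its prime factors, and identifies the top coboundaries by their Fourier supports. Behind this lies the fact that a function which is constant along one factor has its transform on a coordinate hyperplane. We use this fact, twisted by characters, on both sides of the Fourier transform at once. The resulting subspaces of $\C[\Z_n]$ are then joined along a tree. The passage from a splitting to a family of roots is the idea behind Theorem \ref{back}, where for $n=k^2$ the sets $S_\eps$ and $T_\eps$ are the cosets of the subgroup of order $k$. The difficulty for square-free $n$ is that Parseval's identity forces $|S_\eps|=|T_\eps|$, while no subgroup has the same order as its annihilator.

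Section \ref{s:net} gives a criterion for the existence of a flat pair (Proposition \ref{glue}). In Section \ref{s:star} we construct the partitions to which it is applied, and in Section \ref{s:split} we prove Proposition \ref{split}. Theorem \ref{main} is deduced in Section \ref{s:dim}.

\section{Networks and Flat Pairs}\label{s:net}

Let $E$ be a nonempty finite set. A subspace $W\subset\C^E$ is {\it connected} if there is no partition of $E$ into nonempty sets $E_1,E_2$ with $W=(W\cap\C^{E_1})\oplus(W\cap\C^{E_2})$. Equivalently, the matroid of the coordinate functionals on $W$ is connected. Let $W^\perp$ be the annihilator of $W$ under the bilinear form $\sum_e z_ez'_e$, and write $zz'$ for the coordinatewise product.

The next lemma belongs to the theory of critical points of products of powers of linear forms (see \cite{Va,OT}). We include a proof.

\begin{lemma}\label{prod}
Let $W\subset\C^E$ be connected. Suppose that $\lambda\in\C^E$ satisfies $\sum_{e\in E}\lambda_e=0$, and $\sum_{e\in F}\lambda_e\ne0$ for all $\emptyset\ne F\subsetneq E$. Then $\lambda=zz'$ for some $z\in W$ and $z'\in W^\perp$.
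\end{lemma}

\noindent{\bf Proof:}
Let $H=\{\mu\in\C^E:\sum_e\mu_e=0\}$, and let $Z\subset H$ be the Zariski closure of $\{zz':z\in W,\ z'\in W^\perp\}$. We first show by induction on $|E|$ that $Z=H$. This is clear if $|E|=1$. Otherwise fix $e\in E$. By Tutte's theorem \cite{Tu}, either the deletion or the contraction of an element of a connected matroid is connected. Thus one of the spaces
$$W|_{E-e},\qquad \{z\in W:z_e=0\}|_{E-e}$$
is connected. Their annihilators are respectively $\{z'\in W^\perp:z'_e=0\}|_{E-e}$ and $W^\perp|_{E-e}$. In both cases the induction hypothesis shows that $Z$ contains the hyperplane $\{\mu_e=0\}$ of $H$. Since $W$ is connected, the coordinate $e$ vanishes identically on neither $W$ nor $W^\perp$. So the irreducible variety $Z$ contains this hyperplane properly, and $Z=H$.

The set of products is constructible, hence it is also dense in $H$ in the Euclidean topology. We may assume $|E|\ge2$, so that all $\lambda_e\neq0$. Choose $z^{(k)}\in W$ and $z'^{(k)}\in W^\perp$ with $\lambda^{(k)}=z^{(k)}z'^{(k)}\to\lambda$. After rescaling and passing to a subsequence, $z^{(k)}$ converges to a nonzero $z\in W$. If $F$ is the support of $z$, then
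$$0=\sum_{e\in F}z_e\,z'^{(k)}_e=\sum_{e\in F}\frac{z_e}{z^{(k)}_e}\,\lambda^{(k)}_e\ \longrightarrow\ \sum_{e\in F}\lambda_e .$$
Therefore $F=E$, and $z'^{(k)}$ converges to a vector $z'\in W^\perp$ with $zz'=\lambda$.
\enp

A {\it block} is a nonzero subspace $B\subset\C[G]$ with two distinguished orthonormal bases. Their members are called {\it time ports} and {\it frequency ports}. We require the bipartite graph that joins a time port to a frequency port when they are not orthogonal to be connected.

A {\it network} is a finite tree whose nodes are blocks. Each of its edges, called a {\it link}, is a vector which is a time port of one end and a frequency port of the other. No port of a block is used by two links. The unused ports are {\it free}.

We require that each free time port has constant modulus on its support, and call this support its {\it cell}. Likewise, the Fourier transform of each free frequency port must have constant modulus on its support, which is the cell of that port.

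The {\it charge} of a free time port is the density of its cell. The charge of a free frequency port is minus the density of its cell. The charge of a linked port of a block $B$ is the total charge of the free ports in the {\it branch} beyond it, that is, in the blocks which this link separates from $B$.

\begin{proposition}\label{glue}
Suppose that a network has the following properties.
\begin{itemize}
\item[(a)] The cells of the free time ports partition a set $S\subset G$, the cells of the free frequency ports partition a set $T\subset\widehat G$, and $|S|=|T|>0$.
\item[(b)] In each block, every nonempty proper subset of the ports has nonzero total charge.
\end{itemize}
Then there is a flat pair of shape $(S,T)$.
\end{proposition}

\noindent{\bf Proof:}
Fix a block $B$ and let $E$ be the disjoint union of its two bases. Put $\sigma_\phi=1$ for time ports and $\sigma_\phi=-1$ for frequency ports, and let
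$$W=\{(\ip{f}{\phi})_{\phi\in E}:f\in B\}.$$
Parseval's identity in $B$ and a dimension count give
$$W^\perp=\{(\sigma_\phi\overline{\ip{g}{\phi}})_{\phi\in E}:g\in B\}.$$
Suppose that $W$ decomposes along $E=E_1\cup E_2$, and let $f\in E_1$ be a time port. The $E_2$-part of $(\ip f\phi)_\phi$ lies in $W$ and vanishes at all time ports, so it is zero. Hence $f$ is orthogonal to the frequency ports in $E_2$. The same holds with $E_1$ and $E_2$ interchanged, contrary to the definition of a block. Thus $W$ is connected.

By (a), the charges $\lambda_\phi$ of the ports of $B$ have sum zero. By (b) and Lemma \ref{prod} there are $u_B,v_B\in B$ with
\begin{equation}\label{loc}
\ip{u_B}{\phi}\,\overline{\ip{v_B}{\phi}}=\sigma_\phi\lambda_\phi\ne0\qquad(\phi\in E).
\end{equation}
At the two ends of a link $\phi$, the signs $\sigma_\phi$ are opposite and so are the charges $\lambda_\phi$. The right side of (\ref{loc}) is therefore the same at both ends. We may replace $(u_B,v_B)$ by $(\kappa u_B,\overline\kappa^{\,-1}v_B)$ for any $\kappa\ne0$. Since the network is a tree, we can arrange in this way that the numbers $u_\phi=\ip{u_B}{\phi}$ and $v_\phi=\ip{v_B}{\phi}$ agree at the two ends of each link. Let
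$$u=\sum_Bu_B-\sum_{\phi\ {\rm link}}u_\phi\phi,\qquad
v=\sum_Bv_B-\sum_{\phi\ {\rm link}}v_\phi\phi .$$
Expanding all the $u_B$ in time ports, or all of them in frequency ports, gives
$$u=\sum_{\phi\ \text{free time port}}u_\phi\phi=\sum_{\phi\ \text{free frequency port}}u_\phi\phi,$$
and similarly for $v$. So $u,v$ are supported on $S$ and $\widehat u,\widehat v$ are supported on $T$. On the cell $D$ of a free time port, (\ref{loc}) gives $u\overline v=\frac{|D|}{|G|}\cdot\frac1{|D|}=|G|^{-1}$. The same computation applies to $\widehat u\,\overline{\widehat v}$ on the cell of a free frequency port.
\enp

\section{Partitions into Stars and Cosets}\label{s:star}

A {\it star} in an abelian group is a union of at least two cosets of subgroups, called its {\it arms}, such that any two arms meet in the same coset, and this coset is properly contained in each arm. It is called the {\it center}. The union of the coordinate axes in a product of groups is a star, and so is the product of a star with a coset.

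\begin{lemma}\label{part}
Fix an integer $p$, odd primes $q\ne q'$ with $\gcd(q-1,q'-1)=2$, and real numbers $\frac12<a<a'<1$ and $C\geq1$. Let $m$ be sufficiently large, let $M\in[m/C,Cm]$ be odd, and let $w'<w$ be primes in $[m^a,m^{a'}]$. Then $\Z_w\times\Z_{w'}\times\Z_q\times\Z_{q'}$ has a partition into exactly $M$ cosets, each of density at least $1/(ww')$ and each contained in a slice $\{x\}\times\Z_{w'}\times\Z_q\times\Z_{q'}$, such that at least $p$ of the cosets are whole slices.
\end{lemma}

\noindent{\bf Proof:}
Write $M-w=k(w'-1)+\rho$ with $k\ge0$ and $qq'\le\rho<qq'+w'$. The number $\rho$ is even, and $\frac{q-1}2$ and $\frac{q'-1}2$ are coprime. Hence $\rho=k'(q-1)+k''(q'-1)$ for some $k',k''\ge0$. We have $k=O(m^{1-a})=o(w)$ and $k'+k''\le(qq'+w)/2$, so $k+k'+k''\le w-p$. Start with the $w$ slices. Subdivide $k$ of them according to the $\Z_{w'}$-coordinate, $k'$ others according to the $\Z_q$-coordinate, and $k''$ others according to the $\Z_{q'}$-coordinate.
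\enp

In the rest of this section and in the next one, $\cP$ is rich and $p\in\cP$. Fix primes $s<t$ in $\cP-\{p\}$. Let $I$ and $J$ be disjoint copies of $\Z_s$ and $\Z_t$. Their elements are called {\it types}, and the types in $I$ are {\it opposite} to those in $J$. Put
$$b=(s-1)(t-1),\qquad m=b^h,\qquad \eta=\frac1{20t},$$
where $h$ is a large integer. Implied constants never depend on $h$.

\medskip\noindent{\bf The tree.}
Let $\Gamma$ be the following tree, each of whose vertices has a type. There are two adjacent vertices of depth $0$, of types $0\in I$ and $0\in J$. They form the {\it central edge}. A vertex of depth less than $2h$ is {\it internal}, and has exactly one neighbor of each opposite type. The vertices of depth $2h$ are the {\it leaves}. Removing the central edge splits $\Gamma$ into two halves. In one half all leaves have types in $I$, and in the other all leaves have types in $J$.

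Let $N_\tau$ be the number of internal vertices of type $\tau$, and $M_\tau$ the number of leaves of type $\tau$. Then for large $h$
\begin{equation}\label{count}
N_\tau\ \text{ is odd},\qquad M_\tau\ \text{ is even},\qquad N_\tau\asymp M_\tau\asymp m .
\end{equation}
To see this, let $c_k(\tau)$ count the vertices of type $\tau$ and depth $k$. For $i\in I$ we have $c_0(i)+c_1(i)=1$ and
$$c_k(i)=(t-1)\sum_{i'\in I-\{i\}}c_{k-2}(i')\qquad(k\ge2).$$
Thus $c_k(i)$ is even for $k\ge2$. The sum $c_k=\sum_{i\in I}c_k(i)$ satisfies $c_k=bc_{k-2}$, and $c_{k-4}\le c_k(i)\le c_k$ since $s\ge3$. The types in $J$ are treated in the same way.

\medskip\noindent{\bf The primes.}
All the primes chosen below lie in $\cP$, and are distinct from each other and from $p,s,t$. For each type $\tau$, let $A_\tau$ be a product of groups of prime order, with one factor for each opposite type. Let $O_\tau\subset A_\tau$ be the union of the coordinate axes. Both $|A_\tau|$ and $|O_\tau|$ are odd. Using (R1), choose for each $\tau$ two pairs of primes $(q,q')$ with $q'\equiv-1\pmod{q-1}$, so that $\gcd(q-1,q'-1)=2$. None of these choices depends on $h$.

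By (R2), applied to disjoint subintervals, there are arbitrarily large $h$ for which we can also choose
\begin{itemize}
\item for each $\tau$, two primes $w'_\tau<w_\tau$ in $[m^{0.6},m^{0.6+\eta}]$;
\item for each $\tau$, two primes in $[m^{0.9},m^{0.9+\eta}]$;
\item one prime $r$ in $[m^{3(t-s)},m^{3(t-s)+\eta}]$.
\end{itemize}
Fix such an $h$, large enough for the estimates that follow.

\medskip\noindent{\bf The partitions.}
For each $\tau$ apply Lemma \ref{part} twice, with $a=0.6$ and with $a=0.9$. By (\ref{count}) we obtain a group $U_\tau$ partitioned into
$$M_\tau+p-p\,|A_\tau-O_\tau|$$
cosets, and a group $U'_\tau$ partitioned into $N_\tau$ cosets. Let $R_\eps$, for $\eps\in\Z_p$, be distinct whole slices in the first partition. The group $X_\tau=U_\tau\times U'_\tau\times A_\tau$ is the disjoint union of
\begin{itemize}
\item the stars $R_\eps\times R'\times O_\tau$, where $\eps\in\Z_p$ and $R'$ is a part of $U'_\tau$;
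\item the cosets $R_\eps\times U'_\tau\times\{x\}$, where $\eps\in\Z_p$ and $x\in A_\tau-O_\tau$;
\item the cosets $R\times U'_\tau\times A_\tau$, where $R$ is any other part of $U_\tau$.
\end{itemize}
There are $N_\tau$ stars for each $\eps$, and $M_\tau$ cosets in all. Assign the cosets bijectively to the leaves of type $\tau$. For each $\eps$, assign the corresponding stars bijectively to the internal vertices of type $\tau$. Let
$$K'=\Z_r\times\prod_{i\in I}X_i,\quad K=\Z_s\times K',\qquad
L'=\prod_{j\in J}X_j,\quad L=\Z_t\times L'.$$
If a vertex $\gamma$ of type $i\in I$ is assigned the set $Y\subset X_i$ for the value $\eps$, define
$$\Sigma^\eps_\gamma=\{(i,x)\in K:x_i\in Y\}.$$
Define $\Sigma_\gamma^\eps\subset L$ in the same way for types in $J$. If $\gamma$ is a leaf, this is a coset $\Sigma_\gamma$ that does not depend on $\eps$. If $\gamma$ is internal, it is a star whose arms are indexed by the opposite types, and hence by the edges at $\gamma$. We record the properties that will be used.
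\begin{itemize}
\item[(P1)] The cosets $\Sigma_\gamma$ and the stars $\Sigma^\eps_\gamma$, over all $\eps$ and all $\gamma$ with type in $I$, partition $K$. The total size of these stars for a given $\eps$ is independent of $\eps$. The same holds for $J$ and $L$.
\item[(P2)] If $\gamma$ has type $\tau$, the $\Z_{w_\tau}$-coordinate is constant on $\Sigma^\eps_\gamma$.
\item[(P3)] Each star has density at most $m^{-1.5}$, and each coset $\Sigma_\gamma$ has density at least $m^{-1.3}$.
\item[(P4)] $|K|,|L|\ge m^3$, and both $|K|/|L|$ and $|L|/|K|$ are $O(m^{0.2})$.
\end{itemize}
For (P3), note that $R_\eps$ and $R'$ have densities at most $m^{-0.6}$ and $m^{-0.9}$, while each $\Sigma_\gamma$ has density at least $t^{-1}m^{-1.2-2\eta}$. For (P4), note that $m^3\le|X_\tau|=O(m^{3+4\eta})$. Since $4s+1\le4t$, both $|K|$ and $|L|$ are at least $m^{3t}$ and are $O(m^{3t+4t\eta})$.

\section{A Splitting of $\Z_n$}\label{s:split}

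\noindent{\bf Proof of Proposition \ref{split}:}
The group $G=\Z_p\times K\times L$ is cyclic, and its order $n$ is a product of distinct primes from $\cP$. Identify each factor of prime order with its dual, and thus $\widehat G$ with $\Z_p\times K\times L$. For each $\eps\in\Z_p$ we construct a network and apply Proposition \ref{glue}.

We use two standard bases. Let $D\subset K$ be a coset. The span of $\{\delta_c:c\in D\}$ has an orthonormal basis consisting of normalized restrictions of characters to $D$. Their transforms have constant modulus on their supports, and these supports partition the dual of $K$ into $|D|$ sets of equal size. Dually, for a coset $D\subset L$, the span of $\{\chi_\xi:\xi\in D\}$ has an orthonormal basis of functions that have constant modulus on their supports, and these supports partition $L$ into $|D|$ sets of equal size. We call these the {\it dual bases}. No vector of a dual basis is orthogonal to a vector of the original basis.

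Fix $\eps$. The letter $\beta$ will denote a vertex of $\Gamma$ with type in $I$, and $\alpha$ a vertex with type in $J$. For each edge $e=\alpha\beta$ we choose $c_e\in\Sigma^\eps_\beta$ and $\xi_e\in\Sigma^\eps_\alpha$ so that:
\begin{itemize}
\item if $\beta$ is internal, then $c_e$ lies on the arm $e$ of $\Sigma^\eps_\beta$ but not in the center, and the points $\xi_e$, $e\ni\beta$, form a coset of the factor $\Z_t$ of $L$;
\item if $\alpha$ is internal, then $\xi_e$ lies on the arm $e$ of $\Sigma^\eps_\alpha$ but not in the center, and the points $c_e$, $e\ni\alpha$, form a coset of the factor $\Z_s$ of $K$.
\end{itemize}
Such a choice exists. Indeed, if $\beta$ has type $i$, the position of $(i,x)$ relative to $\Sigma^\eps_\beta$ depends only on $x_i\in X_i$. The neighbors of a given $\alpha$ have distinct types. So a single $x\in K'$ serves them all, and we put $c_e=(i,x)$ for the edge $e$ from $\alpha$ to its neighbor of type $i$. The points $\xi_e$ are chosen symmetrically.

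There are five kinds of blocks.

\medskip\noindent
1. For a leaf $\beta$ with edge $e$, let
$$B_\beta={\rm span}\{\delta_\eps\otimes\delta_c\otimes\chi_{\xi_e}:c\in\Sigma_\beta\}.$$
The time ports are these vectors, with cells $\{\eps\}\times\{c\}\times L$. The frequency ports are given by the dual basis in the factor $K$. Their cells partition $\Z_p\times K\times\{\xi_e\}$.

\medskip\noindent
2. For a leaf $\alpha$ with edge $e$, let
$$B_\alpha={\rm span}\{\chi_\eps\otimes\delta_{c_e}\otimes\chi_{\xi}:\xi\in\Sigma_\alpha\}.$$
The frequency ports are these vectors, with cells $\{\eps\}\times K\times\{\xi\}$. The time ports are given by the dual basis in the factor $L$. Their cells partition $\Z_p\times\{c_e\}\times L$.

\medskip\noindent
3. For an internal $\beta$, let
$$B_\beta={\rm span}\{\chi_\eps\otimes\delta_c\otimes\chi_{\xi_e}:e\ni\beta,\ c\text{ in the arm $e$ of }\Sigma^\eps_\beta\}.$$
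To get the frequency ports, group these vectors according to $e$ and take the dual basis in $K$ for each group. The cells coming from $e$ partition $\{\eps\}\times K\times\{\xi_e\}$. To get the time ports, group the vectors according to $c$. For $c$ outside the center there is one vector. It is a time port with cell $\Z_p\times\{c\}\times L$. For $c$ in the center, $\xi_e$ runs through a coset of $\Z_t$. The dual basis in $L$ then gives $t$ time ports whose cells partition $\Z_p\times\{c\}\times L$.

\medskip\noindent
4. For an internal $\alpha$, let
$$B_\alpha={\rm span}\{\delta_\eps\otimes\delta_{c_e}\otimes\chi_{\xi}:e\ni\alpha,\ \xi\text{ in the arm $e$ of }\Sigma^\eps_\alpha\}.$$
Grouping according to $e$ and taking dual bases in $L$ gives the time ports. The cells coming from $e$ partition $\{\eps\}\times\{c_e\}\times L$. A vector with $\xi$ outside the center is a frequency port with cell $\Z_p\times K\times\{\xi\}$. For $\xi$ in the center, the dual basis in $K$ gives $s$ frequency ports whose cells partition $\Z_p\times K\times\{\xi\}$.

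\medskip\noindent
5. For an edge $e$ with two internal ends, let
$$B_e=\C[\Z_p]\otimes\delta_{c_e}\otimes\chi_{\xi_e}.$$
For $g\in\Z_p$ there is a time port $\delta_g\otimes\delta_{c_e}\otimes\chi_{\xi_e}$ with cell $\{g\}\times\{c_e\}\times L$, and a frequency port $\chi_g\otimes\delta_{c_e}\otimes\chi_{\xi_e}$ with cell $\{g\}\times K\times\{\xi_e\}$.

\medskip
In cases 1, 2 and 5 the bipartite graph of nonorthogonal ports is complete. In cases 3 and 4 it has no isolated vertex, and a port coming from the center is adjacent to the whole opposite side. So these subspaces are blocks.

For an edge $e=\alpha\beta$ let
$$\phi_e=\chi_\eps\otimes\delta_{c_e}\otimes\chi_{\xi_e},\qquad
\psi_e=\delta_\eps\otimes\delta_{c_e}\otimes\chi_{\xi_e}.$$
The links are as follows. In each case the vector is a time port of the block on its left and a frequency port of the block on its right:
$$\begin{array}{ll}
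B_\beta\xrightarrow{\ \phi_e\ }B_\alpha&\text{if $\alpha$ is a leaf},\\[2pt]
B_\beta\xrightarrow{\ \psi_e\ }B_\alpha&\text{if $\beta$ is a leaf},\\[2pt]
B_\beta\xrightarrow{\ \phi_e\ }B_e\xrightarrow{\ \psi_e\ }B_\alpha\quad&\text{otherwise.}
\end{array}$$
This is a network whose underlying tree is a subdivision of $\Gamma$. We root it at the block of the central edge. In each other block, the {\it parent port} is the link leading toward the root. In the root, declare one of the two links to be the parent port. The remaining linked ports of a block are its {\it child ports}. The hypotheses of Proposition \ref{glue} follow from the next three claims.

\medskip\noindent
(i) The cells of the free time ports partition a set $S_\eps$, and those of the free frequency ports partition a set $T_\eps$. The sets $S_\eps$ partition $G$, the sets $T_\eps$ partition $\widehat G$, and $|S_\eps|=|T_\eps|=n/p$.

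\medskip\noindent{\bf Proof:}
By (P1), the time cells of all the blocks $B_\beta$ partition the set
$$S_\eps=\bigcup_{\beta\ {\rm internal}}(\Z_p\times\Sigma^\eps_\beta\times L)\ \cup\bigcup_{\beta\ {\rm leaf}}(\{\eps\}\times\Sigma_\beta\times L).$$
The support of each link is partitioned by the time cells of the block on its right. Making these replacements, from left to right, leaves exactly the free time cells. By (P1), the sets $S_\eps$ partition $G$ and have equal sizes. Symmetrically, the frequency cells of the blocks $B_\alpha$ partition
$$T_\eps=\bigcup_{\alpha\ {\rm internal}}(\Z_p\times K\times\Sigma^\eps_\alpha)\ \cup\bigcup_{\alpha\ {\rm leaf}}(\{\eps\}\times K\times\Sigma_\alpha),$$
and the Fourier support of each link is partitioned by the frequency cells of the block on its left. We conclude as before.

\medskip\noindent
(ii) A nonempty set $F$ of free ports of one block has nonzero total charge.

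\medskip\noindent{\bf Proof:}
Consider first $B_\beta$, or $B_e$ with $e\ni\beta$, and let $i$ be the type of $\beta$. Let $\mu$ and $\nu$ be the total densities of the time cells and of the frequency cells of $F$. Suppose that $\mu=\nu$. This common value is positive.

The density of each time cell of the block is a multiple of $1/(pt|K|)$. So $\mu=k/(pt|K|)$ for a positive integer $k$. All the frequency cells of the block together have density at most $t/|L|$. By (P4),
$$k\le pt^2|K|/|L|=O(m^{0.2}),$$
and hence $k<w_i$. Since $w_i$ divides $|K|$, it divides the reduced denominator of $\mu$.

On the other hand, each frequency cell of the block has density $1/(p|L|)$, $1/(|D||L|)$ or $1/(p|D||L|)$, where $D$ is a coset contained in $\Sigma^\eps_\beta$. By (P2), $|D|$ divides $|K|/w_i$. Therefore $w_i$ does not divide the denominator of $\nu$, a contradiction.

For $B_\alpha$, interchange time with frequency, $K$ with $L$, and $s$ with $t$.

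\medskip\noindent
(iii) A set $F$ of ports of a block $B$ which contains a child port, and does not contain the parent port, has nonzero total charge.

\medskip\noindent{\bf Proof:}
The branches beyond the child ports in $F$ lie in one half of $\Gamma$. Suppose that together they contain $\ell\ge1$ leaves. Every internal vertex has at least two children, so they contain at most $\ell$ internal vertices, and at most $\ell$ blocks $B_e$.

By (P3) and (P4), the free ports of a leaf block $B_\beta$ have total charge
$$\frac{|\Sigma_\beta|-1}{p|K|}-\frac1{|L|}\ \ge\ \frac{m^{-1.3}}{2p}.$$
Similarly, those of a leaf block $B_\alpha$ have total charge at most $-m^{-1.3}/(2p)$. All the leaves in one half of $\Gamma$ are of the same kind. Their contribution to the charge of $F$ is therefore at least $\ell m^{-1.3}/(2p)$ in absolute value.

The rest of the charge comes from free ports of at most $2\ell+1$ blocks of kinds 3, 4 and 5, including $B$. By (P3) and (P4), the densities of all the cells of such a block add up to $O(m^{-1.5})$. So the rest is $O(\ell m^{-1.5})$, and the claim follows since $m$ is large.

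\medskip
Claim (i) gives hypothesis (a) of Proposition \ref{glue}. It also shows that the charges in each block have sum zero. In checking (b) we may therefore replace a set of ports by its complement, and assume that it does not contain the parent port. Then (b) follows from (ii) and (iii). We obtain a flat pair of shape $(S_\eps,T_\eps)$ for each $\eps\in\Z_p$, and by (i) these pairs form a $p$-splitting of $G\cong\Z_n$.
\enp

\section{The Dimension of $\cR_n$}\label{s:dim}

For $u,v\in\C[\Z_n]$ and $k\in\Z_n$, Parseval's identity gives
\begin{equation}\label{corr}
\sum_{a\in\Z_n}u(a+k)\overline{v(a)}=\sum_{\xi}\xi(k)\,\widehat u(\xi)\overline{\widehat v(\xi)} .
\end{equation}
Thus $\widehat u\,\overline{\widehat v}$ is constant if and only if the left side vanishes for all $k\ne0$. This is the well known Fourier form of (\ref{cyc}) (see \cite{Bj,Ha}).

\begin{proposition}\label{dim}
Let $n=n_0n_1$ with $\gcd(n_0,n_1)=1$. If $\Z_{n_0}$ has a $p$-splitting, then $\dim\cR_n\ge p-1$.
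\end{proposition}

\noindent{\bf Proof:}
The function $g(a)=n_1^{-1/2}\exp(\pi i\,a(a+n_1)/n_1)$ is well defined on $\Z_{n_1}$ and is orthogonal to its nontrivial translates. By (\ref{corr}), $|g|^2=|\widehat g|^2=1/n_1$. Tensoring each function of the given splitting with $g$ yields a $p$-splitting $\{(u_\eps,v_\eps)\}_{\eps\in\Z_p}$ of $\Z_{n_0}\times\Z_{n_1}\cong\Z_n$.

For nonzero complex numbers $\kappa_\eps$ with $\kappa_0=1$, let
$$u=\sum_\eps\kappa_\eps u_\eps,\qquad v=\sum_\eps\overline{\kappa_\eps}^{\,-1}v_\eps .$$
Then $u\overline v=1/n$ and $\widehat u\,\overline{\widehat v}=1/n$ everywhere. By (\ref{corr}), $\sum_au(a+k)/u(a)=0$ for $k\ne0$. Hence $z_a=u(a+1)/u(a)$ is a solution of (\ref{cyc}). The vector $z$ determines $u$ up to a scalar, and so it determines the $\kappa_\eps$. We have obtained an injective regular map $(\C^*)^{p-1}\to\cR_n$.
\enp

\noindent{\bf Proof of Theorem \ref{main}:}
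Let $\cP$ be a random set of odd primes which contains each odd prime $q$ independently with probability $q^{-1}-q^{-2}$. We claim that $\cP$ is almost surely rich.

The reciprocals of the primes congruent to $-1$ modulo $k$ have a divergent sum, by Dirichlet's theorem. So (R1) follows from the Borel--Cantelli lemma.

For (R2), fix $b$ and a finite list of intervals $[a,a']$. After shrinking them we may assume that they are disjoint. By Mertens' theorem, the probability that $\cP$ meets $[b^{ha},b^{ha'}]$ tends to $1-a/a'>0$ as $h\to\infty$. The probability that it meets all the intervals is therefore bounded away from zero for large $h$. Along a sufficiently sparse sequence of values of $h$, these events involve disjoint sets of primes. So almost surely infinitely many of them occur. There are countably many choices of $b$ and of the list, and the claim follows.

Let $\pi_Q$ be the probability that for some product $n_0$ of distinct primes from $\cP\cap[1,Q]$, and some $p>d$, the group $\Z_{n_0}$ has a $p$-splitting. By Proposition \ref{split}, $\pi_Q\to1$ as $Q\to\infty$.

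Now choose $n$ uniformly from $\{1,\dots,N\}$, and consider the set of odd primes $q\le Q$ that divide $n$ exactly once. By the Chinese remainder theorem, its distribution tends to that of $\cP\cap[1,Q]$ as $N\to\infty$. A product $n_0$ of distinct primes from this set is coprime to $n/n_0$. Proposition \ref{dim} thus shows that the set of $n$ with $\dim\cR_n\ge d$ has lower density at least $\pi_Q$ for every $Q$. Its density is therefore $1$. The last assertion of the theorem follows because the square-free integers have positive density.
\enp

\noindent{\bf Remark:} Theorem \ref{main} concerns all complex solutions of (\ref{cyc}). It does not decide the narrower question of whether a square-free $n$ can have infinitely many roots with all $|z_a|=1$. Those roots correspond to circulant complex Hadamard matrices, which are the subject of \cite{BS}. To obtain them from Proposition \ref{glue} one would take $u_B=v_B$, which requires the right side of (\ref{loc}) to be positive. In our networks it is negative at the link of every leaf. The orders produced by the proof are very large, and we do not know the least square-free $n$ for which $\cR_n$ is infinite.

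\end{document}
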